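\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremAp}{Theorem A'}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\pX}{\partial X}
\newcommand{\oX}{\overline X}
\newcommand{\cR}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\lm}{\underline m}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of volume asymptotics]{A short proof of volume asymptotics in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed rank one manifold of nonpositive curvature whose geodesic flow has topological entropy $h$. By work of Link and Wu, the volume $b_t(x)$ of the ball of radius $t$ about a point $x$ of the universal cover satisfies
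\[\lim_{t\to\infty}b_t(x)\Big/\frac{e^{ht}}{h}=c(x)\]
with $c$ continuous. We give a short proof. Mixing of the Knieper measure is applied to one pair of test functions, chosen so that every deck transformation contributes asymptotically $1$ to the integrated correlation. No covering by flow boxes, shadow estimate or separate count of singular directions is needed. The proof also covers rank one manifolds without focal points and a class of manifolds without conjugate points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed Riemannian manifold with universal cover $X$. Write $b_t(x)$ for the volume of the ball $B(x,t)\subset X$ and $h$ for the topological entropy of the geodesic flow. When the curvature is negative, Margulis \cite{Mar} proved that
\begin{equation}\label{e:mar}
\lim_{t\to\infty}b_t(x)\Big/\frac{e^{ht}}{h}=c(x)
\end{equation}
for a continuous function $c$, now known as the \emph{Margulis function}. He deduced this from the mixing property of the measure of maximal entropy and from the way its conditional measures scale under the flow.

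For rank one manifolds of nonpositive curvature, Knieper \cite{Kn1,Kn2} built the measure of maximal entropy from Patterson-Sullivan measures and showed that $e^{-ht}b_t(x)$ stays between two positive constants. Babillot \cite{Bab} proved that this measure is mixing. Passing from mixing to \eqref{e:mar} took much longer, because the flow is hyperbolic only on part of the unit tangent bundle; see the preprint \cite{Gun} for an early approach.

We know of two complete proofs. Link \cite[Theorem C]{Link} counts orbit points for a large class of groups acting on CAT$(0)$ spaces, not necessarily cocompactly, by adapting the method of Roblin \cite{Rob}. She estimates the measures of sets built from shadows, cones and corridors, proves equidistribution over small subsets of the boundary, and then globalizes. Wu \cite{Wu} follows Margulis, using the flow box technique developed in \cite{Ri,CKW2} for the related problem of counting closed geodesics. He covers the regular directions by countably many boxes and treats each pair of boxes with the $\pi$-convergence theorem. The singular directions are then controlled by the entropy gap, and the tail of the cover by the shadow lemma.

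\subsection{Statement of main results}
Throughout, $M=X/\Gamma$ is a closed connected $C^\infty$ manifold of dimension at least two, and $\F\subset X$ is a bounded Borel fundamental domain for the deck group $\Gamma$. For a unit vector $v$, let $\pi v$ be its footpoint, $c_v$ its geodesic, and $\phi^tv=\dot c_v(t)$ the geodesic flow. We call $v$ \emph{regular} if the only parallel Jacobi fields along $c_v$ are the multiples of $\dot c_v$, and \emph{singular} otherwise. The manifold has \emph{rank one} if a regular vector exists. The Patterson-Sullivan measures $\mu_x$ and the Knieper measure $\lm$ are recalled in Section 2, and $\|\cdot\|$ denotes total mass.

\begin{TheoremA}
Let $M$ be a closed rank one manifold of nonpositive curvature. Then \eqref{e:mar} holds for every $x\in X$, with the positive continuous function
\begin{equation}\label{e:c}
c(x)=\frac{\|\mu_x\|}{\|\lm\|}\int_\F\|\mu_y\|\,d\Vol(y).
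\end{equation}
\end{TheoremA}

The statement is that of \cite[Theorem A]{Wu}, and the constant agrees with \cite{Link}. What we contribute is the proof, which occupies Sections 3 and 4. Its ergodic input is the theorem of Knieper and Babillot, as in \cite{Wu}. Its geometric input consists of two classical results of Ballmann.

Here is the idea. To count the points $\g y$ in $B(x,t)$, we expand a correlation of two test functions as a sum over $\g\in\Gamma$. The direction from $x$ to $\g y$ may be singular. However, \emph{every} $\eta\in\pX$ is the endpoint of some regular geodesic. So there is one continuous function $F(\xi,\eta)$, compactly supported on the endpoint pairs of regular geodesics, with
\[\int_{\pX}F(\xi,\eta)\,d\mu_x(\xi)=1\qquad\text{for every }\eta\in\pX.\]
We build one test function from $F$ and the other from its analogue at $y$. After multiplication by $e^{ht}$ and integration in $t$, all exponential factors cancel exactly, and the term indexed by $\g$ converges to a product of two such integrals. Thus every large $\g$ has weight close to $1$, whatever its direction, and there is nothing to localize or to discard.

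Several ingredients come from earlier work. Counting by mixing is due to Margulis. Computing the correlation in boundary coordinates and integrating it against $e^{ht}$ is Roblin's scheme, which Link also follows. The closest precedent for our normalization is the work of Parkkonen and Paulin \cite{PP} in pinched negative curvature. They thicken a normal bundle along stable leaves, divide by the mass of the leaves, and control the errors by exponential contraction. Such contraction can fail at singular vectors. We instead put the test functions on regular geodesics, which need not pass close to $x$ or $y$, and replace the error estimates by dominated convergence.

The same proof gives the extension stated as Theorem A' in \cite{Wu}. The definitions and the verification are in the appendix.

\begin{TheoremAp}
The conclusion of Theorem A also holds if $M$ is a closed rank one manifold without focal points, or a closed manifold without conjugate points in the class $\mathcal H$.
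\end{TheoremAp}

\section{Geometric and ergodic preliminaries}

This section collects the known facts that we use. Until the appendix, $M$ has rank one and nonpositive curvature.

\subsection{Boundary at infinity}\label{s:boundary}
Give $\oX=X\cup\pX$ the cone topology, in which it is compact and metrizable, and write $v^\pm=c_v(\pm\infty)$ for $v\in SX$. The map $(v,t)\mapsto c_v(t)$ is continuous from $SX\times[-\infty,\infty]$ to $\oX$. If a sequence in $X$ converges to a point of $\pX$, then any sequence at bounded distance from it has the same limit. See \cite{EO} or \cite[Chapter II]{Bal2}.

\begin{lemma}\label{ray}
Let $(v_n)$ be a bounded sequence in $SX$. Suppose that $z_n\in X$ leaves every compact set and stays at bounded distance from the ray $c_{v_n}([0,\infty))$. Then $z_n\to\eta$ if and only if $v_n^+\to\eta$.
\end{lemma}
\begin{proof}
Along any subsequence on which $v_n\to v$, both sequences tend to $v^+$.
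\end{proof}

\subsection{Busemann function}\label{s:busemann}
The function $b_z(q,p)=d(q,z)-d(p,z)$ extends continuously to $(z,q,p)\in\oX\times X\times X$; for $z\in\pX$ it is the Busemann function \cite[Chapter II]{Bal2}. It is $\Gamma$-invariant and satisfies
\[
|b_z(q,p)|\le d(q,p),\qquad b_z(q,p)+b_z(p,o)=b_z(q,o),\qquad b_{v^\pm}(c_v(t),\pi v)=\mp t.
\]

\subsection{Regular pairs}
Put
\[\cR=\{(v^-,v^+): v\in SX\text{ is regular}\}\subset\pX\times\pX.\]
This set is nonempty, symmetric and $\Gamma$-invariant. By the flat strip theorem, each pair in $\cR$ is joined by only one geodesic.

Ballmann's lemma \cite[Lemma III.3.1]{Bal2} says that for a regular vector $v$ there are neighborhoods $U$ of $v^-$ and $V$ of $v^+$ in $\oX$ such that any point of $U$ is joined to any point of $V$ by a geodesic, and all these geodesics meet $B(\pi v,1)$. If $U$ and $V$ are small, those with both ends at infinity are regular \cite[Lemma 2.1]{Kn2}. We use this in the following form.

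\begin{lemma}\label{join}
\begin{enumerate}
\item The set $\cR$ is open. The geodesics joining the pairs in a compact subset of $\cR$ all meet one ball.
\item If $(\xi,\eta)\in\cR$ and $z_n\in X$ tends to $\xi$, then the rays from $z_n$ to $\eta$ all meet one ball.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite{Bal1}, \cite[Chapter III]{Bal2}}]\label{minimal}
Every $\Gamma$-orbit in $\pX$ is dense.
\end{lemma}

\subsection{Patterson-Sullivan measure and Knieper measure}
The entropy $h$ is positive. Patterson's construction gives nonzero finite Borel measures $\mu_p$ on $\pX$, for $p\in X$, such that
\begin{equation}\label{e:density}
\frac{d\mu_q}{d\mu_p}(\xi)=e^{-hb_\xi(q,p)},\qquad \g_*\mu_p=\mu_{\g p}\quad(\g\in\Gamma);
\end{equation}
see \cite{Kn1}. Fix $x\in X$. A regular vector $v$ is determined by its coordinates $(\xi,\eta,r)=(v^-,v^+,b_{v^+}(\pi v,x))\in\cR\times\RR$. Define a measure $m$ on $SX$, carried by the regular vectors, by
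\begin{equation}\label{e:m}
dm(v)=e^{-hb_\xi(\pi v,x)-hb_\eta(\pi v,x)}\,d\mu_x(\xi)\,d\mu_x(\eta)\,dr.
\end{equation}
The exponent is $h$ times the Gromov product of $\xi$ and $\eta$. By \eqref{e:density}, $m$ does not depend on $x$ and is invariant under $\Gamma$, the flow, and the flip $v\mapsto-v$. It descends to a measure $\lm$ on $SM$, the \emph{Knieper measure}. (Knieper's definition also involves singular geodesics, but he proves that they form a null set.) We do not normalize $\lm$.

\begin{theorem}[{\cite{Kn2}, \cite[Theorem 2]{Bab}}]\label{mixing}
The measure $\lm$ is finite, nonzero and mixing. Thus, for bounded Borel functions $f,g$ on $SX$ with compact support,
\[
\lim_{t\to\infty}\sum_{\g\in\Gamma}\int f(v)\,g(\g^{-1}\phi^tv)\,dm(v)=\frac{m(f)\,m(g)}{\|\lm\|}.
\]
\end{theorem}

The displayed formula is mixing for the functions $\sum_\g f\circ\g$ and $\sum_\g g\circ\g$ on $SM$.

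\section{Large deck transformations}

Fix $x,y\in X$. We write $\g\to\infty$ when $\g$ leaves every finite subset of $\Gamma$, or equivalently when $d(x,\g y)\to\infty$. The first lemma describes how such elements act on the boundary. It is an elementary convergence property of the kind found in \cite[Section III.3]{Bal2}, and it takes the place of the $\pi$-convergence theorem.

\begin{lemma}\label{contract}
Suppose that $\g_ny\to\eta_0\in\pX$ and $\g_n^{-1}x\to\xi_0\in\pX$.
\begin{enumerate}
\item If $(\xi_0,\eta)\in\cR$, then $\g_n\eta\to\eta_0$.
\item If $(\xi,\eta_0)\in\cR$, then $\g_n^{-1}\xi\to\xi_0$ and $b_\xi(\g_ny,x)\to+\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{join}(2), the rays from $\g_n^{-1}x$ to $\eta$ meet a fixed ball $B(y,R)$. So the ray from $x$ to $\g_n\eta$ passes within $R$ of $\g_ny$, and Lemma \ref{ray} gives $\g_n\eta\to\eta_0$.

(2) In the same way, the ray from $\g_ny$ to $\xi$ contains a point $p_n$ of a fixed ball $B(x,R)$, and $\g_n^{-1}\xi\to\xi_0$. Moreover,
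\[b_\xi(\g_ny,x)=d(\g_ny,p_n)+b_\xi(p_n,x)\ge d(x,\g_ny)-2R.\qedhere\]
\end{proof}

The second lemma compares the length of an orbit segment with $d(x,\g y)$.

\begin{lemma}\label{time}
Let $\g_n\to\infty$ and $t_n\ge0$. Suppose that $v_n\to v$ and $w_n:=\g_n^{-1}\phi^{t_n}v_n\to w$ in $SX$. Then $\g_ny\to v^+$, $\g_n^{-1}x\to w^-$, and
\[t_n-d(x,\g_ny)\to b_{v^+}(\pi v,x)+b_{w^-}(\pi w,y).\]
\end{lemma}
\begin{proof}
Put $p_n=\pi v_n$ and $q_n=\pi w_n$; these sequences are bounded. The ray of $v_n$ contains $\g_nq_n$, and the ray of $-w_n$ contains $\g_n^{-1}p_n$. By Lemma \ref{ray}, both $\g_nq_n$ and $\g_ny$ tend to $v^+$, and $\g_n^{-1}x$ tends to $w^-$. Since $t_n=d(p_n,\g_nq_n)$, adding and subtracting $d(x,\g_nq_n)$ gives
\[t_n-d(x,\g_ny)=b_{\g_nq_n}(p_n,x)+b_{\g_n^{-1}x}(q_n,y).\]
Now use the continuity of $b$.
\end{proof}

\section{Counting by scaling and mixing}

We now prove Theorem A. We construct the test functions, compute the contribution of one element of $\Gamma$, and sum.

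\subsection{Test functions}

\begin{lemma}\label{kernel}
For each $x\in X$ there is a continuous function $F_x\ge0$ on $\pX\times\pX$, with compact support in $\cR$, such that
\begin{equation}\label{e:one}
\int_{\pX}F_x(\xi,\eta)\,d\mu_x(\xi)=1\qquad\text{for every }\eta\in\pX.
\end{equation}
\end{lemma}
\begin{proof}
The projection of $\cR$ to the second factor is open, and $\supp\mu_x$ is closed. Both sets are nonempty and $\Gamma$-invariant, so both equal $\pX$ by Lemma \ref{minimal}. For each $\eta$, choose a continuous function, nonnegative and compactly supported in $\cR$, that is positive at some point $(\xi,\eta)$. By compactness of $\pX$, a finite sum $\chi$ of these functions satisfies $\chi(\cdot,\eta)\not\equiv0$ for every $\eta$. Then $\eta\mapsto\int\chi(\xi,\eta)\,d\mu_x(\xi)$ is continuous and positive. Divide $\chi$ by it.
\end{proof}

Fix $x,y\in X$ and $0<\e<1$. Put $F=F_x$, $G(\xi,\eta)=F_y(\eta,\xi)$ and $\alpha=\frac1{2\e}\mathbf 1_{[-\e,\e]}$, and define on $SX$
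\begin{align*}
f(v)&=F(v^-,v^+)\,e^{hb_{v^-}(\pi v,x)}\,\alpha\big(b_{v^+}(\pi v,x)\big),\\
g(w)&=G(w^-,w^+)\,e^{hb_{w^+}(\pi w,y)}\,\alpha\big(b_{w^-}(\pi w,y)\big).
\end{align*}
Thus $g$ is the flip of the function $f$ built at $y$.

If $f(v)\ne0$, then $c_v(\tau)$ lies in a fixed ball $B(x,R)$ for some $\tau$, by Lemma \ref{join}(1). Since $b_{v^+}(c_v(\tau),x)=b_{v^+}(\pi v,x)-\tau$, we have $|\tau|\le R+\e$. Hence $f$ is bounded and has compact support, and the same holds for $g$.

By \eqref{e:m}, $f\,dm=F(\xi,\eta)\,\alpha(r)e^{-hr}\,d\mu_x(\xi)\,d\mu_x(\eta)\,dr$. So \eqref{e:one} and flip invariance give
\begin{equation}\label{e:mass}
m(f)=\kappa\|\mu_x\|,\qquad m(g)=\kappa\|\mu_y\|,\qquad\text{where }\kappa=\frac{\sinh h\e}{h\e}.
\end{equation}

\subsection{The contribution of one element}
For $\g\in\Gamma$ and $t\ge0$, set
\[k_\g(t)=e^{ht}\int f(v)\,g(\g^{-1}\phi^tv)\,dm(v)\ \ge0.\]
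As $\g\to\infty$, this function becomes a bump of mass one near $d(x,\g y)$.

\begin{proposition}\label{key}
\begin{enumerate}
\item For all but finitely many $\g$, we have $k_\g(t)=0$ whenever $|t-d(x,\g y)|>3\e$.
\item The integral $\int_0^\infty k_\g(t)\,dt$ is finite for every $\g$, and tends to $1$ as $\g\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise there are $\g_n\to\infty$ and $t_n\ge0$ with $|t_n-d(x,\g_ny)|>3\e$, and vectors $v_n\in\supp f$ with $\g_n^{-1}\phi^{t_n}v_n\in\supp g$. Pass to a subsequence along which both sequences of vectors converge. By Lemma \ref{time} and the choice of $\alpha$, the difference $t_n-d(x,\g_ny)$ has a limit in $[-2\e,2\e]$, a contradiction.

(2) Let $v$ have coordinates $(\xi,\zeta,r)$, and put $p=\pi v$, $q=c_v(t)$ and $w=\g^{-1}\phi^tv$. Since $t=b_\zeta(p,q)$, the exponential factors in $e^{ht}f(v)g(w)\,dm(v)$ multiply to
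\[
e^{hb_\zeta(p,q)}\cdot e^{hb_\xi(p,x)}\cdot e^{hb_\zeta(q,\g y)}\cdot e^{-hb_\xi(p,x)-hb_\zeta(p,x)}
=e^{-hb_\zeta(\g y,x)}=\frac{d\mu_{\g y}}{d\mu_x}(\zeta).
\]
Substitute $\zeta=\g\eta$, which turns $d\mu_{\g y}(\zeta)$ into $d\mu_y(\eta)$. Replace $t$ by the variable $s=b_\xi(q,\g y)$, which is a translate of it:
\begin{equation}\label{e:t}
t=s+b_\xi(\g y,x)-b_\xi(p,x).
\end{equation}
We obtain the exact formula
\begin{equation}\label{e:exact}
\begin{gathered}
\int_0^\infty k_\g(t)\,dt=\int\Phi_\g\;\alpha(r)\,\alpha(s)\,d\mu_x(\xi)\,d\mu_y(\eta)\,dr\,ds,\\
\Phi_\g=F(\xi,\g\eta)\,G(\g^{-1}\xi,\eta)\,\mathbf 1_{\{t\ge0\}}.
\end{gathered}
\end{equation}
Here $v$, $w$ and $t$ are functions of $(\xi,\eta,r,s)$ when $(\xi,\g\eta)\in\cR$, and $\Phi_\g=0$ otherwise. The functions $\Phi_\g$ are uniformly bounded, and they are integrated against a finite measure that does not depend on $\g$. In particular the integral is finite.

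By compactness of $\oX$, it suffices to find the limit along sequences with $\g_ny\to\eta_0\in\pX$ and $\g_n^{-1}x\to\xi_0\in\pX$. Fix $\xi,\eta\in\pX$ and $r,s\in[-\e,\e]$, and write $v_n,w_n,t_n$ for the values of $v,w,t$ at $\g=\g_n$. We claim that
\begin{equation}\label{e:limit}
\Phi_{\g_n}(\xi,\eta,r,s)\to F(\xi,\eta_0)\,G(\xi_0,\eta).
\end{equation}

Suppose first that $(\xi,\eta_0)$ and $(\xi_0,\eta)$ both lie in $\cR$. By Lemma \ref{contract}, $F(\xi,\g_n\eta)\,G(\g_n^{-1}\xi,\eta)$ tends to the right side of \eqref{e:limit}, and $b_\xi(\g_ny,x)\to+\infty$. Whenever this product is nonzero, $v_n$ lies in the compact set $\supp f$, so \eqref{e:t} gives $t_n>0$ if $n$ is large. The indicator therefore has no effect for large $n$, and \eqref{e:limit} holds.

Suppose next that one of the two pairs is not in $\cR$. Then the right side of \eqref{e:limit} is zero, and we show that $\Phi_{\g_n}=0$ for large $n$. If not, then along a subsequence $t_n\ge0$, $v_n\in\supp f$, $w_n\in\supp g$, and $v_n,w_n$ converge. Since $v_n^-=\xi$ and $w_n^+=\eta$, Lemma \ref{time} shows that the limit vectors have endpoint pairs $(\xi,\eta_0)$ and $(\xi_0,\eta)$. These pairs lie in $\supp F$ and $\supp G$ respectively, hence in $\cR$. This contradiction proves the claim.

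By dominated convergence and \eqref{e:one}, the integral \eqref{e:exact} tends to
\[\int F(\xi,\eta_0)\,d\mu_x(\xi)\cdot\int G(\xi_0,\eta)\,d\mu_y(\eta)=1.\qedhere\]
\end{proof}

\subsection{Integration}

\begin{proof}[Proof of Theorem A]
Put
\[a_T(x,y)=\#\{\g\in\Gamma:d(x,\g y)\le T\},\qquad C(x,y)=\frac{\|\mu_x\|\,\|\mu_y\|}{\|\lm\|}.\]
By Theorem \ref{mixing} and \eqref{e:mass}, $e^{-ht}\sum_\g k_\g(t)\to\kappa^2C(x,y)$. Since $h>0$, it follows that
\[I(T):=\sum_{\g\in\Gamma}\int_0^Tk_\g(t)\,dt\quad\text{satisfies}\quad he^{-hT}I(T)\to\kappa^2C(x,y).\]
By Proposition \ref{key}, for all but finitely many $\g$ the function $k_\g$ has integral in $[1-\e,1+\e]$ and is supported within $3\e$ of $d(x,\g y)$. The other terms contribute a bounded amount to $I(T)$. Hence, as $T\to\infty$,
\[(1-\e)\,a_{T-3\e}(x,y)-O(1)\le I(T)\le(1+\e)\,a_{T+3\e}(x,y)+O(1).\]
So the lower and upper limits of $he^{-hT}a_T(x,y)$ lie between
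\[\frac{e^{-3h\e}}{1+\e}\,\kappa^2C(x,y)\qquad\text{and}\qquad\frac{e^{3h\e}}{1-\e}\,\kappa^2C(x,y).\]
Letting $\e\to0$, so that $\kappa\to1$, we get
\begin{equation}\label{e:count}
\lim_{T\to\infty}he^{-hT}a_T(x,y)=C(x,y)\qquad\text{for all }x,y\in X.
\end{equation}

The translates of $\F$ tile $X$, so $b_T(x)=\int_\F a_T(x,y)\,d\Vol(y)$. For $y\in\F$ we have $a_T(x,y)\le a_{T+D}(x,x)$, where $D=\sup_{y\in\F}d(x,y)$. By \eqref{e:count} with $y=x$, the function $e^{-hT}a_T(x,y)$ is therefore bounded uniformly in $T\ge0$ and $y\in\F$. Dominated convergence now gives \eqref{e:mar}, with $c$ as in \eqref{e:c}.

Finally, \eqref{e:density} gives $\big|\log\|\mu_x\|-\log\|\mu_{x'}\|\big|\le h\,d(x,x')$. So $c$ is continuous.
\end{proof}

\section{Regularity of the Margulis function}

Formula \eqref{e:c} says that $c(x)$ is a constant multiple of $\|\mu_x\|$. Differentiating it, as Wu does, recovers \cite[Theorem B]{Wu}. Let $H(x,\xi)=\Delta_xb_\xi(x,o)$ be the mean curvature at $x$ of the horosphere centered at $\xi$, where $o\in X$ is any base point.

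\begin{corollary}
In the setting of Theorem A, the function $c$ is of class $C^2$. If it is constant, then $h=\|\mu_x\|^{-1}\int H(x,\xi)\,d\mu_x(\xi)$ for every $x\in X$.
\end{corollary}
\begin{proof}
Each $b_\xi(\cdot,o)$ is $C^2$, with unit gradient and with Hessian bounded in terms of a lower curvature bound \cite{HI}. We may thus differentiate $\|\mu_x\|=\int e^{-hb_\xi(x,o)}d\mu_o(\xi)$ twice under the integral sign, and the derivatives are continuous by dominated convergence. In particular $\Delta\|\mu_x\|=h\int(h-H(x,\xi))\,d\mu_x(\xi)$, which vanishes if $c$ is constant.
\end{proof}

\section{Appendix: Manifolds without focal or conjugate points}

Sections 3 and 4 make no direct use of curvature. They rely only on the facts in Subsections \ref{s:boundary} and \ref{s:busemann}, on Lemmas \ref{join} and \ref{minimal} for a nonempty symmetric $\Gamma$-invariant set $\cR$, and on Theorem \ref{mixing} for the measure \eqref{e:m} with $h>0$. To prove Theorem A', it remains to check these facts in the two cases.

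\subsection{No focal points}
A manifold has \emph{no focal points} if every nonzero Jacobi field with $J(0)=0$ satisfies $\frac{d}{dt}\|J(t)\|^2>0$ for $t>0$. Define $\cR$ as before. The flat strip theorem still holds, and the distance between two asymptotic rays is nonincreasing \cite{OS}. The facts in Subsections \ref{s:boundary} and \ref{s:busemann}, Lemma \ref{join}(1) and Lemma \ref{minimal} are proved in \cite{LWW}. That paper also constructs the measures \eqref{e:density} and \eqref{e:m}, and shows that $h>0$ and that the singular set is null. Mixing is proved in \cite{LLW}.

Lemma \ref{join}(2) follows from Lemma \ref{join}(1). Fix $o\in X$, put $d_n=d(o,z_n)$, and let $\xi_n$ be the endpoint of the ray from $o$ through $z_n$. Then $\xi_n\to\xi$. So for some $R$ and all large $n$ there is a geodesic $\sigma_n$ from $\xi_n$ to $\eta$ with $d(\sigma_n(0),o)\le R$. Comparing the two rays to $\xi_n$ gives $d(\sigma_n(-d_n),z_n)\le R$. Comparing the rays from $\sigma_n(-d_n)$ and $z_n$ to $\eta$ then shows that the latter passes within $2R$ of $o$.

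\subsection{The class $\mathcal H$}
Following \cite{CKW1,CKW2}, a closed manifold without conjugate points belongs to $\mathcal H$ if the following hold.
\begin{enumerate}
\item It carries some metric of negative curvature.
\item Its universal cover has the uniform visibility property: for each $\theta>0$ there is $L$ such that a geodesic segment at distance at least $L$ from a point subtends an angle less than $\theta$ at that point.
\item Its fundamental group is residually finite.
\item For some $h_0<h$, every ergodic measure of entropy greater than $h_0$ is carried by vectors whose lifted geodesic is determined by its endpoints.
\end{enumerate}

Take $\cR=\{(\xi,\eta):\xi\ne\eta\}$. The facts in Subsections \ref{s:boundary} and \ref{s:busemann}, the existence of a geodesic joining each pair in $\cR$, Lemma \ref{minimal} and the positivity of $h$ can be found in \cite{Eb} and \cite[Section 2.1]{CKW1}. In both parts of Lemma \ref{join}, the geodesics in question subtend an angle bounded away from zero at a fixed point (for large $n$, in the second part). They therefore meet one ball, by uniform visibility.

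By \cite[Theorem 1.2 and Section 5]{CKW1}, the measures \eqref{e:density} exist, $\mu_x\otimes\mu_x$-almost every pair in $\cR$ is joined by only one geodesic, and \eqref{e:m} descends to a multiple of the unique measure of maximal entropy, which is mixing. We used uniqueness of the connecting geodesic only to define coordinates in the integrals \eqref{e:m} and \eqref{e:exact}. Since $\Gamma$ is countable, uniqueness almost everywhere is enough for this. The proof of Theorem A' is complete.

\end{document}
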